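\documentclass[11pt]{amsart}

\title[Integral values of the ratio of two linear recurrences]{A short proof of Sanna's bound for integral values of the ratio of two linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wQ}{\widetilde{Q}}

\begin{document}

\begin{abstract}
Suppose that the ratio of two linear recurrences over a number field is not a linear recurrence, and that their roots generate a torsion-free group.
Sanna proved that the ratio lies in a given finitely generated ring for only $O(x(\log\log x/\log x)^h)$ indices $n \leq x$, with an explicit integer $h \geq 1$.
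We give a short, self-contained proof that uses neither the Subspace Theorem nor Chebotarev's theorem.
It yields $O(x/(\log x)^h)$ with the same $h$, which is best possible under the Hardy--Littlewood conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{linear recurrences} are the sequences of the form
\begin{equation}\label{equ:F}
F(n) = \sum_{i=1}^r f_i(n)\,\alpha_i^n ,
\end{equation}
where the $f_i$ are nonzero polynomials and the \emph{roots} $\alpha_i$ are distinct and nonzero.
Over $\mathbb{C}$ the sequence determines this expression, and $\sum_i (1 + \deg f_i)$ is called its \emph{order}.

Throughout, $F$ and $G \neq 0$ are linear recurrences whose roots and coefficients lie in a number field $\K$, and $\mathfrak{R} \subseteq \K$ is a finitely generated ring.
As in~\cite{CZ02, San17}, the group $\Gamma$ generated by the roots of $F$ and $G$ is assumed to be torsion-free; one can always arrange this by passing to arithmetic progressions.
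We are concerned with the size of
\begin{equation*}
\cN := \{ n \geq 1 : G(n) \neq 0,\ F(n)/G(n) \in \mathfrak{R} \}
\quad\text{and}\quad \cN(x) := \cN \cap [1,x] .
\end{equation*}

By the Hadamard quotient theorem~\cite{vdP88}, the set $\cN$ can be cofinite only if $F/G$ is a linear recurrence.
Corvaja and Zannier~\cite[Theorem~2]{CZ02} used the Subspace Theorem to weaken the hypothesis drastically.

\begin{thm}[Corvaja--Zannier]\label{thm:CZ}
The set $\cN$ is finite unless $PF/G$ and $G/P$ are both linear recurrences for some nonzero polynomial $P$.
\end{thm}

For recent extensions and quantitative forms of this result, see Nair and Rout~\cite{NR26} and Noubissie~\cite{Nou26}.
Corvaja and Zannier also showed that $\cN$ has density zero whenever $F/G$ is not a linear recurrence.
Alba Gonz\'alez, Luca, Pomerance, and Shparlinski~\cite{ALPS12} obtained $\#\cN(x) \ll x/\log x$ when $G(n) = n$, $\mathfrak{R} = \mathbb{Z}$, and $F$ is an integer recurrence with $r \geq 2$ and constant $f_i$.
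The general bound is due to Sanna~\cite{San17}.

\begin{thm}[Sanna]\label{thm:Sanna}
Unless $F/G$ is a linear recurrence, there is a computable integer $h = h(F,G) \geq 1$ such that $\#\cN(x) \ll x (\log\log x/\log x)^h$ for $x \geq 3$.
\end{thm}

Sanna's proof is the only one known to us.
It rests on Theorem~\ref{thm:CZ}, Chebotarev's theorem with an error term, the large sieve, a uniform mean value theorem for multiplicative functions, and two results from the appendix of~\cite{CZ02}.
The proof given here takes for granted only basic algebraic number theory, up to the simple pole of the Dedekind zeta function.
It also removes the factor $\log\log x$.

To state the result, fix a basis $\gamma_1, \ldots, \gamma_t$ of $\Gamma$.
Since the expression~\eqref{equ:F} is unique, putting $X = n$ and $Y_i = \gamma_i^n$ identifies the recurrences over $\K$ with roots in $\Gamma$ with the elements of the unique factorization domain
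\begin{equation*}
\mathfrak{A} := \K[X, Y_1^{\pm 1}, \ldots, Y_t^{\pm 1}] .
\end{equation*}
Write $F/G = F_0/G_0$ with $F_0$ and $G_0$ coprime in $\mathfrak{A}$.

\begin{thm}\label{thm:main}
Suppose that $F/G$ is not a linear recurrence, and let $x \geq 2$.
\begin{enumerate}[\upshape (i)]
\item If $G_0$ has a single root, say $G_0(n) = Q(n)\beta^n$, then
\begin{equation*}
\#\cN(x) \ll \frac{x}{(\log x)^h} ,
\end{equation*}
where $h \geq 1$ is the number of distinct irreducible factors of $N_{\K/\mathbb{Q}}(Q)$ in $\mathbb{Q}[X]$.
\item If $G_0$ has at least two roots, then $\#\cN(x) \ll x^{1-\delta}$ for some $\delta > 0$. In particular, the bound in {\upshape (i)} holds for every fixed $h$.
\end{enumerate}
\end{thm}

The exponent $h$ is the same as Sanna's and the constants are effective (see Section~\ref{sec:remarks}), so this contains Theorem~\ref{thm:Sanna} in full.
The following special case sharpens~\cite[Corollary~1.1]{San17}.

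\begin{cor}
Let $G \in \mathbb{Z}[X]$ have $h \geq 1$ distinct irreducible factors in $\mathbb{Q}[X]$, and suppose that $G, f_1, \ldots, f_r$ have no common zero.
Then $\#\cN(x) \ll x/(\log x)^h$.
\end{cor}

An example from~\cite{San17} shows that no better bound should be expected.
For $G(n) = \prod_{i=1}^h (n + n_i)$ and $F(n) = \prod_{i=1}^h (2^{n+n_i} - 2)$, the set $\cN$ contains every $n$ for which all the $n + n_i$ are prime.
If $(n_1, \ldots, n_h)$ is admissible, the Hardy--Littlewood conjecture predicts $\gg x/(\log x)^h$ such $n \leq x$, and for $h = 1$ this is Chebyshev's theorem.
The example also shows that any proof of Theorem~\ref{thm:Sanna} must bound the number of prime tuples, which explains the presence of a sieve.

There are two simplifications.
In case (i), we keep the observation of~\cite{CZ02, San17} that a prime dividing $Q(n)$ seldom divides $F(n)$.
But rather than bounding separately a sifted set and an exceptional set, and balancing the two, we sort the $n \in \cN$ by the \emph{largest} sieving prime that divides the norm of $Q(n)$.
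One sieve bound then applies to every class, and the resulting series converges.
Decompositions of this kind are familiar from the work of Erd\H{o}s~\cite{Erd52} and Shiu~\cite{Shi80}.

In case (ii), finiteness is more than is needed, and we replace Theorem~\ref{thm:CZ} by the product formula applied to two determinants.
This is the usual mechanism of gap principles (see~\cite[Proposition~4.1]{Eve10}).
We apply it to a space of polynomials that Levin~\cite{Lev19}, following Corvaja and Zannier~\cite{CZ05}, used together with the Subspace Theorem.
A reader content to quote Theorem~\ref{thm:CZ}, as is done in~\cite{San17}, can omit Section~\ref{sec:two} altogether.

\subsection*{Notation}

We reserve $p$ for primes.
For $f \in \mathbb{Z}[X]$, the number of zeros of $f$ modulo $p$ is $\rho_f(p)$.
Constants implied by $O$ and $\ll$ may depend on $F$, $G$, $\K$, and $\mathfrak{R}$, and on any subscripts.

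\section{Preliminaries}

We need three standard lemmas, which we prove in full.
The first bounds the number of zeros of a recurrence uniformly in its coefficients.
It is a variant of~\cite[Proposition~A.1]{CZ02}, proved by the usual differencing argument.

\begin{lem}\label{lem:zeros}
Let $u(n) = \sum_{i=1}^s g_i(n)\beta_i^n$, where $s \geq 1$, the $\beta_i$ are nonzero elements of a field, and the $g_i$ are nonzero polynomials with $\sum_i (1 + \deg g_i) \leq k$.
In positive characteristic, assume that the $g_i$ are constant.
Let $T$ be a positive integer such that $\beta_i^d \neq \beta_j^d$ for $i \neq j$ and $1 \leq d \leq T$.
Then $u$ has at most $4T^{1 - 2^{-k}}$ zeros among any $T$ consecutive integers.
\end{lem}

\begin{proof}
We use induction on $k$.
If $s = 1$ and $g_1$ is constant, as happens for $k = 1$, there are no zeros.
Otherwise, suppose that there are $Z \geq 2$ zeros.
They form at least $Z^2/4$ pairs, so some positive difference $d < T$ occurs at least $Z^2/(4T)$ times.
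Each occurrence gives a zero of
\begin{equation*}
u(n+d) - \beta_1^d u(n) = \sum_{i=1}^s \big(\beta_i^d g_i(n+d) - \beta_1^d g_i(n)\big)\beta_i^n .
\end{equation*}
The first coefficient has degree exactly $\deg g_1 - 1$, or disappears if $g_1$ is constant, and the others have degree $\deg g_i$.
So the induction hypothesis applies and gives $Z^2/(4T) \leq 4T^{1 - 2^{1-k}}$.
\end{proof}

The second lemma is a form of Kronecker's theorem~\cite{Kro80} on the average of $\rho_f(p)$.

\begin{lem}\label{lem:average}
If $f \in \mathbb{Z}[X]$ has $h \geq 1$ distinct irreducible factors in $\mathbb{Q}[X]$, then for $y \geq 2$
\begin{equation*}
\sum_{p \leq y} \frac{\rho_f(p)}{p} = h\log\log y + O_f(1) .
\end{equation*}
\end{lem}

\begin{proof}
Coprime polynomials have a common zero modulo only finitely many primes, so we may take $f$ irreducible.
Let $\mathbb{L}$ be the field generated by a zero of $f$.
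For all large $p$, Dedekind's factorization theorem says that $\mathbb{L}$ has exactly $\rho_f(p)$ prime ideals of norm $p$.
The Euler product of $\zeta_{\mathbb{L}}$ and its simple pole at $1$ therefore give
\begin{equation*}
\sum_p \frac{\rho_f(p)}{p^{1+\sigma}} = \log\zeta_{\mathbb{L}}(1+\sigma) + O_f(1) = \log\frac1{\sigma} + O_f(1) \qquad (0 < \sigma \leq 2).
\end{equation*}
Take $\sigma = 1/\log y$.
Then $0 \leq p^\sigma - 1 \leq 2\sigma\log p$ for $p \leq y$, and $1 \leq \sigma\log p$ for $p > y$.
Hence this series differs from the sum in the statement by $\ll_f \sigma\sum_p p^{-1-\sigma}\log p \leq -\sigma\,\zeta'(1+\sigma)/\zeta(1+\sigma) \ll 1$.
\end{proof}

The last lemma is a simple case of Selberg's sieve~\cite{Sel47}.

\begin{lem}\label{lem:sieve}
Let $f \in \mathbb{Z}[X]$ have degree $k \geq 1$, let $z \geq 2$, and let $\Pi$ be a product of distinct primes in $[2k, z]$ that do not divide the leading coefficient of $f$.
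Let $\mathcal{A}$ be an arithmetic progression with $N \geq z^{16k}$ terms and with difference coprime to $\Pi$.
Then
\begin{equation*}
\#\{n \in \mathcal{A} : \gcd(f(n), \Pi) = 1\} \leq 4NV, \quad\text{where}\quad V := \prod_{p \mid \Pi}\left(1 - \frac{\rho_f(p)}{p}\right).
\end{equation*}
\end{lem}

\begin{proof}
For $p \mid \Pi$, put $g(p) := \rho_f(p)/(p - \rho_f(p)) \leq 1$.
Let $\psi_p(n)$ be $-1$ if $p \mid f(n)$, and $g(p)$ otherwise.
Over a period, $\psi_p$ has mean $0$ and $\psi_p^2$ has mean $g(p)$.
In what follows $d$ and $d'$ are divisors of $\Pi$, and we set $g(d) := \prod_{p \mid d} g(p)$ and $\psi_d := \prod_{p \mid d}\psi_p$, so that $|\psi_d| \leq 1$.
By the Chinese remainder theorem, the mean of $\psi_d\psi_{d'}$ over $dd'$ consecutive terms of $\mathcal{A}$ is $g(d)$ if $d = d'$, and $0$ otherwise.

Put $D := N^{1/4}$ and $J := \sum_{d \leq D} g(d) \geq 1$.
Each $n$ to be counted has $\sum_{d \leq D}\psi_d(n) = J$, so the number of such $n$ is at most
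\begin{equation*}
\frac1{J^2}\sum_{n \in \mathcal{A}}\Big(\sum_{d \leq D}\psi_d(n)\Big)^2 \leq \frac1{J^2}\Big(NJ + \sum_{d, d' \leq D} dd'\Big) \leq \frac{2N}{J} .
\end{equation*}
The numbers $Vg(d)$ form a probability distribution on the divisors of $\Pi$, under which $p \mid d$ has probability $\rho_f(p)/p$.
By the elementary bound $\sum_{p \leq z}(\log p)/p \leq 2\log z$, the mean of $\log d$ is at most $2k\log z \leq \frac12\log D$.
Markov's inequality gives $VJ \geq \frac12$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Choose a finite set $S$ of places of $\K$, including the archimedean ones, such that the ring $\OS$ of $S$-integers contains $\mathfrak{R}$ and $\Gamma$.
Replacing $F, G, \mathfrak{R}$ by $F_0, G_0, \OS$ can only enlarge $\cN$.
So we assume that $F$ and $G$ are coprime and that $\mathfrak{R} = \OS$.
By hypothesis, $G$ is not a unit of $\mathfrak{A}$.
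We may also assume that $x$ is large.

\subsection{One root}\label{sec:one}

After multiplying $F$ and $G$ by the same unit, $G = Q$ is a nonconstant polynomial whose coefficients are algebraic integers.
Let $\wQ := N_{\K/\mathbb{Q}}(Q) \in \mathbb{Z}[X]$ and $k := \deg\wQ \geq [\K:\mathbb{Q}]$.
With $F$ as in~\eqref{equ:F}, coprimality gives an identity
\begin{equation}\label{equ:bezout}
AQ + A_1 f_1 + \cdots + A_r f_r = 1
\end{equation}
in $\K[X]$.
Enlarge $S$ so that all these polynomials lie in $\OS[X]$.

Let $\cP$ consist of the primes $p \geq 2k$ that do not divide the leading coefficient of $\wQ$, lie below no place of $S$, and satisfy
\begin{equation}\label{equ:order}
\alpha_i^d \not\equiv \alpha_j^d \pmod{\fp} \quad\text{for all primes } \fp \mid p,\ \text{all } i \neq j,\ \text{and } 1 \leq d \leq p^{1/3} .
\end{equation}
A prime $p \leq y$ that fails only~\eqref{equ:order} divides the numerator of some $N_{\K/\mathbb{Q}}(\alpha_i^d - \alpha_j^d)$ with $d \leq y^{1/3}$.
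This numerator is nonzero and of size $e^{O(d)}$, so it has $O(d)$ prime factors.
Thus $\cP$ omits only $O(y^{2/3})$ primes up to $y$, and $\sum_{p \notin \cP} 1/p$ converges.
In particular, Lemma~\ref{lem:average} remains true for $\wQ$ when the sum is restricted to $\cP$.

Put $z := x^{1/(18k)}$, and let $1 \leq m \leq z^{2k}$.
By Lemma~\ref{lem:sieve} with $N = \lceil x/m\rceil$, each residue class modulo $m$ contains
\begin{equation}\label{equ:class}
\ll \frac{x}{m}\exp\Big(-\sum_{p \in \cP \cap (m,z]}\frac{\rho_{\wQ}(p)}{p}\Big) \ll \frac{x}{m}\left(\frac{\log 2m}{\log x}\right)^h
\end{equation}
positive integers $n \leq x$ such that $\wQ(n)$ has no prime factor in $\cP \cap (m,z]$.
(For $m \geq z$ the bound is trivial.)

Taking $m = 1$ disposes of the $n \in \cN(x)$ for which $\wQ(n)$ has no prime factor in $\cP \cap (1,z]$.
To every other $n \in \cN(x)$ attach the largest such prime factor $p$, and the residue $\ell$ of $n$ modulo $p$.
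For each $p$ there are at most $k$ possible residues.

Fix $p$ and $\ell$.
Since $p \mid \wQ(\ell)$, some prime $\fp \mid p$ divides $Q(\ell)$.
Let $q \leq p^k$ be its norm.
If $n$ is attached to $(p,\ell)$, then $\fp$ divides $Q(n)$, and hence $F(n)$, so
\begin{equation*}
\sum_{i=1}^r f_i(\ell)\,\alpha_i^n \equiv 0 \pmod{\fp} .
\end{equation*}
As a function of $n$, the left side has period $q - 1$ modulo $\fp$, and by~\eqref{equ:bezout} its coefficients do not all vanish modulo $\fp$.
Cover a period by blocks of $\lfloor p^{1/3}\rfloor$ consecutive integers.
By~\eqref{equ:order} and Lemma~\ref{lem:zeros}, the congruence confines $n$ to $O((q-1)p^{-\eta})$ classes modulo $q - 1$, where $\eta := 2^{-r}/3$.
Together with $n \equiv \ell \pmod p$, these give equally many classes modulo $m := p(q-1)$.

Now $p \leq m \leq p^{2k}$, and by the maximality of $p$ no prime in $\cP \cap (m,z]$ divides $\wQ(n)$.
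So~\eqref{equ:class} applies to each of these classes.
Summing over the classes, over $\ell$, and over $p$, we get
\begin{equation*}
\#\cN(x) \ll \frac{x}{(\log x)^h}\Big(1 + \sum_p \frac{(\log p)^h}{p^{1+\eta}}\Big) \ll \frac{x}{(\log x)^h} .
\end{equation*}
This proves (i).

\subsection{At least two roots}\label{sec:two}

In this case $t \geq 1$.
Multiplying $F$ or $G$ by $\gamma^n$, with $\gamma \in \Gamma$, does not change $\cN$.
So we may assume that $F$ and $G$ lie in $\K[X, Y_1, \ldots, Y_t]$ and are divisible by no $Y_i$.
They are then coprime in this polynomial ring.

Normalize the absolute values $|\cdot|_v$ so that the product formula holds, and put $\|a\| := \prod_{v \in S}|a|_v$.
Then $\|a\| = 1$ for $a \in \Gamma$, and $\|a\| \geq 1$ for nonzero $a \in \OS$.

Let $y$ be a large square and let $I$ be the set of integers in $[y, y + 2\sqrt{y}]$.
Call a subset of $I$ \emph{negligible} if it has $O(y^{1/2 - \delta})$ elements, with $0 < \delta < 1/2$ and the implied constant independent of $y$.
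It suffices to prove that $\cN \cap I$ is negligible, since (ii) then follows by summing over the squares $y \leq x$.
We use the following criterion twice.

\begin{itemize}
\item[$(*)$] \emph{Fix linearly independent $u_1, \ldots, u_M \in \mathfrak{A}$. If $\mathcal{B} \subseteq I$ and $\det(u_i(n_j)) = 0$ for all $n_1, \ldots, n_M \in \mathcal{B}$, then $\mathcal{B}$ is negligible.}
\end{itemize}
Indeed, the vectors $(u_1(n), \ldots, u_M(n))$ with $n \in \mathcal{B}$ lie in a hyperplane, so a nonzero linear combination of the $u_i$ vanishes on $\mathcal{B}$.
Its order is bounded independently of $y$ and $\Gamma$ is torsion-free, so Lemma~\ref{lem:zeros} applies with $T = \#I$.

A monomial $\mu$ in $X, Y_1, \ldots, Y_t$ is a sequence $\mu(n) = n^a\beta_\mu^n$ with $\beta_\mu \in \Gamma$.
It satisfies $|\mu(n)|_v \leq |\beta_\mu|_v^y\, e^{O_\mu(\sqrt{y})}$ for $n \in I$ and $v \in S$.
Given a set $E$ of $M$ monomials and $n_1, \ldots, n_M \in I$, put
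\begin{equation*}
\Delta_E := \det(\mu(n_j))_{\mu \in E,\, j \leq M} \in \OS \quad\text{and}\quad \beta_E := \prod_{\mu \in E}\beta_\mu \in \Gamma .
\end{equation*}
Expanding the determinant gives
\begin{equation}\label{equ:det}
|\Delta_E|_v \leq |\beta_E|_v^y\, e^{O_E(\sqrt{y})} \qquad (v \in S).
\end{equation}

\emph{Step 1: $\|G(n)\|$ is usually large.}
Let $E$ be the set of monomials occurring in $G$, and let $b_v := \max_{\mu \in E}|\beta_\mu|_v$.
Take two distinct roots $\beta, \beta'$ of $G$.
Their ratio is an $S$-unit but not a root of unity, so $|\beta'|_v > |\beta|_v$ for some $v \in S$.
As $\|\beta\| = 1$, it follows that $\prod_{v \in S} b_v = e^{2c}$ with $c > 0$.

Fix $w \in S$, and take all the $n_j$ from the set
\begin{equation*}
\mathcal{B}_w := \{n \in I : |G(n)|_w < b_w^y\, e^{-cy/\#S}\} .
\end{equation*}
In $\Delta_E$, replace the row of a monomial $\mu$ with $|\beta_\mu|_w = b_w$ by the row $(G(n_j))_j$.
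This only multiplies $\Delta_E$ by a nonzero constant, the coefficient of $\mu$ in $G$.
Hence for $v = w$ the bound~\eqref{equ:det} improves by a factor $e^{-cy/\#S}$.
Taking the product over $S$ gives $\|\Delta_E\| \leq e^{-cy/\#S + O(\sqrt{y})} < 1$, so $\Delta_E = 0$.
By $(*)$, every $\mathcal{B}_w$ is negligible.
The $n \in I$ lying in none of these sets satisfy
\begin{equation}\label{equ:large}
\|G(n)\| \geq e^{cy} .
\end{equation}

\emph{Step 2: the $n \in \cN \cap I$ satisfying~\eqref{equ:large} form a negligible set.}
Let $D$ be the larger of the total degrees of $F$ and $G$.
Let $W_L \subseteq \K[X, Y_1, \ldots, Y_t]$ be the space of polynomials of total degree at most $L$, and $\omega(L) = \binom{L+t+1}{t+1}$ its dimension.
For $L \geq 2D$, choose a basis $u_1, \ldots, u_M$ of
\begin{equation*}
F\,W_{L-D} + G\,W_{L-D} \subseteq W_L
\end{equation*}
in which each element is $F$ or $G$ times a monomial.
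By coprimality, the solutions of $AF + BG = 0$ with $A, B \in W_{L-D}$ are $(A,B) = (HG, -HF)$ with $H \in W_{L-2D}$.
Thus $M = 2\omega(L-D) - \omega(L-2D)$.
So $\omega(L) - M$ is a second difference of a polynomial of degree $t+1$, and
\begin{equation}\label{equ:dim}
M \gg L^{t+1}, \qquad \omega(L) - M \ll L^{t-1} .
\end{equation}

Let $n_1, \ldots, n_M \in \cN \cap I$ satisfy~\eqref{equ:large}, and put $\Delta := \det(u_i(n_j))$.
Every entry of the $j$th column lies in $G(n_j)\OS$.
Hence
\begin{equation}\label{equ:lower}
\Delta = 0 \quad\text{or}\quad \|\Delta\| \geq e^{cMy} .
\end{equation}

For an upper bound, let $U$ be the set of all $\omega(L)$ monomials in $W_L$.
Expanding the $u_i$ in monomials expresses $\Delta$ as a linear combination of the $\Delta_E$ with $E \subseteq U$ and $\#E = M$, whose coefficients do not depend on the $n_j$.
By~\eqref{equ:dim}, such a set $E$ omits only $O(L^{t-1})$ monomials $\mu \in U$, and each of these has $\log|\beta_\mu|_v = O(L)$.
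Therefore $|\beta_E|_v \leq |\beta_U|_v\, e^{O(L^t)}$ for all $v \in S$, uniformly in $E$.
Since $\|\beta_U\| = 1$, the bound~\eqref{equ:det} yields
\begin{equation*}
\|\Delta\| \leq \exp\big(CL^t y + O_L(\sqrt{y})\big) ,
\end{equation*}
where $C$ is independent of $L$ and $y$.
By~\eqref{equ:dim} we can fix $L$ so that $cM > CL^t$.
For large $y$, \eqref{equ:lower} then forces $\Delta = 0$, and $(*)$ completes Step~2.

The two steps show that $\cN \cap I$ is negligible, which proves (ii). \qed

\section{Concluding remarks}\label{sec:remarks}

Our exponent agrees with the one described in~\cite[Section~4]{San17}.
A polynomial $P$ as in Theorem~\ref{thm:CZ} exists exactly in case (i): there $P = Q$ works, while conversely $G_0$ must divide $P$ and so has a single root.
When $P$ exists, Sanna cancels the common polynomial factor from the fraction $(PF/G)/P$ and counts the irreducible factors of the norm of the remaining denominator, which is our $Q$ up to a constant.
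When $P$ does not exist, he allows any $h$, as does Theorem~\ref{thm:main}(ii).

All the constants are effectively computable.
The data $F_0$, $G_0$, $S$, $c$, and $L$ can be computed from $F$, $G$, and $\mathfrak{R}$; Lemmas~\ref{lem:zeros} and~\ref{lem:sieve} are explicit; and Lemma~\ref{lem:average} needs only upper and lower bounds for $\sigma\zeta_{\mathbb{L}}(1+\sigma)$ on $(0,2]$, for finitely many known fields $\mathbb{L}$.
The dependence on $\mathfrak{R}$, which is tacit in~\cite{San17}, cannot be avoided, since enlarging $\mathfrak{R}$ puts into $\cN$ any finite set of $n$ with $G(n) \neq 0$.

Finally, our argument does not show that $\cN$ is finite in case (ii), so it does not reprove Theorem~\ref{thm:CZ}.
It does give the density theorem of Corvaja and Zannier, and hence the Hadamard quotient theorem over number fields, without the Subspace Theorem.

\end{document}
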